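\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\Es[1]{\mathbb{E}\left[#1\right]}
\renewcommand\Pr[1]{\mathbb{P}\left(#1\right)}
\newcommand\T{\mathcal{T}}
\newcommand\Cl{\mathcal{C}}
\newcommand\A{\mathcal{A}}
\newcommand\la{\lambda}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{\textbf{The total progeny of the chase-escape process:\\ a differential equation approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\let\thefootnote\relax\footnotetext{\emph{MSC2020 subject classifications}. 60J80, 60K35, 40E05.}

\begin{abstract}
Kortchemski found the tail of the number of infected vertices in the critical and subcritical chase-escape process on a Galton--Watson tree, by applying the theorem of A\"id\'ekon, Hu \& Zindy on killed branching random walks. We give a short direct proof. The generating function of the size of the boundary of the infected set solves a first-order differential equation, and both tails are obtained by differentiating this equation and applying Karamata's Tauberian theorem. The argument halves the order of the moment required of the offspring distribution. It also covers general initial conditions on regular trees, and gives the subcritical constant when the tail exponent is an integer.
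\end{abstract}

\section{Introduction}

In the chase-escape process, an infection spreads along the edges of a graph at rate $\la$ and is pursued by a recovery, which spreads at rate $1$ through infected vertices. The model is due to Kordzakhia \cite{Kord05}, and the variant considered here to Bordenave \cite{Bor08}. On a Galton--Watson tree, the infection dies out when $\la$ is at most a critical value, but the number of vertices it reaches is heavy-tailed. Bordenave \cite{Bor14} identified the critical order of its moments, and Kortchemski \cite{Kor16} obtained an asymptotic equivalent of its tail.

The proof in \cite{Kor16} is a reduction to the main theorem of A\"id\'ekon, Hu \& Zindy \cite{AHZ13} on killed branching random walks. That theorem is the subject of a ninety-page article, which uses spinal decompositions along stopping lines, a Yaglom-type limit theorem and truncated moment estimates. Our purpose is to show that the chase-escape process can be handled by one-variable calculus instead.

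\paragraph{The chase-escape process on Galton--Watson trees.} Let $U$ be a random variable with values in $\{0,1,2,\ldots\}$, law $\nu$ and mean $d\in(1,\infty)$. Let $\T$ be a Galton--Watson tree with offspring distribution $\nu$ and root $\emptyset$, and write $|u|$ for the generation of $u\in\T$. Each vertex is susceptible, infected or recovered. A susceptible vertex becomes infected at rate $\la$ times its number of infected neighbors, and an infected vertex recovers at a rate equal to its number of recovered neighbors. Initially $\emptyset$ is infected, an extra recovered vertex is attached to it, and the rest of $\T$ is susceptible. We denote by $\Cl\subset\T$ the set of vertices that are ever infected, and set $Z=\#\Cl$. Probabilities are averaged over the tree and the dynamics.

Throughout, we assume that
$$0<\la\le\la_c:=2d-1-2\sqrt{d(d-1)}.$$
Then $\Delta:=\la^2-2\la(2d-1)+1$ is nonnegative, and the equation
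\begin{equation}\label{eq:rho}
(1-\rho)(\la+\rho)=\la d
\end{equation}
has the roots $\rho_\pm=(1-\la\pm\sqrt\Delta)/2\in(0,1)$. They satisfy $\rho_-+\rho_+=1-\la$ and $\rho_-\rho_+=\la(d-1)$. Set
$$\kappa:=\frac{\rho_+}{\rho_-}=\frac{(1-\la+\sqrt\Delta)^2}{4(d-1)\la},$$
so that $\kappa=1$ if $\la=\la_c$ and $\kappa>1$ if $\la<\la_c$.

\begin{thm}\label{thm:tail}
Assume that $\Es{U^\alpha}<\infty$ for some $\alpha>\kappa$.
\begin{enumerate}
\item[(i)] If $\la=\la_c$ (critical case), then
$$\Pr{Z>n}\quad\mathop{\sim}_{n\to\infty}\quad\left(1+\sqrt{\frac d{d-1}}\right)\cdot\frac1{n(\ln n)^2}.$$
\item[(ii)] If $\la<\la_c$ (subcritical case), there is a constant $C_1=C_1(\la,\nu)\in(0,\infty)$ such that
$$\Pr{Z>n}\quad\mathop{\sim}_{n\to\infty}\quad C_1\cdot n^{-\kappa}.$$
\end{enumerate}
\end{thm}

This is \cite[Theorem 4]{Kor16}, where the stronger condition $\alpha>2\kappa$ is imposed. The constant $C_1$ is said there to depend only on $\la$ and $d$. This is true for $d$-ary trees, but in general the dependence on $\nu$ cannot be removed: we will see that $C_1=8\,\Es{U(U-1)}$ when $d=3/2$ and $\la=1/4$.

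The method also gives the second tail estimate of Kortchemski \cite[Theorem 5]{Kor16}, without the uniform bounds on killed branching random walks that are used there. If $\A\subset\T$ is connected and contains the root, let $\partial\A$ be the set of vertices outside $\A$ whose parent is in $\A$. If $\A$ is empty, we let $\partial\A$ consist of the root.

\begin{thm}\label{thm:tail2}
Let $\T$ be the $d$-ary tree with $d\ge2$, and let $\A$ be a finite connected set containing the root. Let $Z_\A$ be the number of vertices that are ever infected when all of $\A$ is infected at time $0$. Then
$$\Pr{Z_\A>n}\quad\mathop{\sim}_{n\to\infty}\quad\Big(\sum_{u\in\partial\A}\gamma_{|u|}\Big)\cdot\Pr{Z>n},$$
where
$$\gamma_m=\frac{m}{d\,(d-\sqrt{d(d-1)})^{m-1}}\ \text{ if }\la=\la_c,\qquad
\gamma_m=\frac{\la}{\sqrt\Delta}\big((\rho_-+\la)^{-m}-(\rho_++\la)^{-m}\big)\ \text{ if }\la<\la_c.$$
\end{thm}

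\paragraph{A differential equation for the boundary.} We first study the number $L=\#\partial\Cl$ of vertices that are exposed to the infection but escape it. When $Z$ is large, $L$ is close to $(d-1)Z$. The advantage of $L$ is that its generating function satisfies a closed equation. Set
$$f(z)=\Es{z^L},\qquad g(z)=\Es{z^U}.$$

\begin{prop}\label{prop:ode}
We have $\Es Z<\infty$, $\Es L=1+\rho_-/\la$, and
\begin{equation}\label{eq:ode}
f(z)+\la\,(z-f(z))\,f'(z)=g(z),\qquad 0<z<1.
\end{equation}
\end{prop}

Informally, suppose that the recovery of the root is delayed by $dt$. Then every recovery is delayed by $dt$. Each boundary vertex is therefore infected with probability $\la\,dt$, in which case it is replaced by an independent copy of $\partial\Cl$. So $L$ is the size, at an exponential time, of a branching process which starts from $U$ individuals and whose offspring law is the law of $L$ itself.

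Differentiating \eqref{eq:ode} $k\ge2$ times gives a first-order \emph{linear} equation for $f^{(k)}$ with a \emph{nonnegative} source term. In the subcritical case, the integrating factor gives the exponent, and the sign of the source shows that $C_1>0$.

\paragraph{Related arguments.} The branching process above is the analog of the one found by Neveu \cite{Nev88} for the particles of a branching Brownian motion absorbed at a barrier. The closest work to ours is that of Maillard \cite{Mai13}, who studied the number of these particles through a first-order equation for the generator of Neveu's process. In the critical case he applies a Tauberian theorem to a second derivative, as we do, with known travelling wave asymptotics as input. In the subcritical case he uses complex singularity analysis under exponential moments, and a separate second moment argument to show that the constant is nonzero. See also Profeta \cite{Pro25} for spectrally negative branching L\'evy processes.

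For the chase-escape process, Bordenave \cite{Bor14} used decompositions at the root and second-order differential equations to study the extinction probability and the moments of $Z$, and he computed $\Es Z$. The idea of passing from $L$ to $Z$ by an exploration is taken from \cite[Lemma 2]{AHZ13}. No result of these papers is used below. We only rely on Karamata's theorems, Chernoff's bound and Burkholder's inequality.

\paragraph{Structure of the paper.} Proposition \ref{prop:ode} and Theorem \ref{thm:tail} are proved in Section \ref{sec:CE}. Section \ref{sec:init}, which is not needed for Theorem \ref{thm:tail}, contains the proof of Theorem \ref{thm:tail2}. In Section \ref{sec:tauber} we derive the form of Karamata's theorem that we use.

\section{The chase-escape process}\label{sec:CE}

In this section we establish \eqref{eq:ode}, deduce the tail of $L$ from it, and then compare $L$ with $Z$.

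\subsection{The differential equation}

A vertex can only be infected by its parent, and it cannot recover before its parent does. We may thus build the process from independent variables $U_u,I_u,R_u$ attached to the vertices. Here $U_u$ is the number of children of $u$, and $I_u$ and $R_u$ are exponential with parameters $\la$ and $1$. A vertex $u\neq\emptyset$ is infected $I_u$ time units after its parent, unless the parent has recovered by then. If it is infected, it recovers $R_u$ time units after its parent. We write $U,I,R$ for the variables of the root.

For $t\ge0$, let $\Cl_t$ be the set of vertices of $\T$ that are ever infected if the root starts susceptible, while its extra parent is infected at time $0$ and recovers at time $t$. Writing $v\le u$ when $v$ lies on the path from $\emptyset$ to $u$, we have
$$\Cl_t=\{u\in\T;\ D(v)\le t\text{ for all }v\le u\},\qquad\text{where }D(u)=\sum_{v\le u}I_v-\sum_{v<u}R_v.$$
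These sets decompose at the root. Conditionally on $(U,I,R)$, the set $\Cl_t$ is empty if $I>t$, and otherwise consists of the root and $U$ independent copies of $\Cl_{t-I+R}$. Similarly, $\Cl$ consists of the root and $U$ conditionally independent copies of $\Cl_R$.

\begin{proof}[Proof of Proposition \ref{prop:ode}]
\emph{Finiteness.} Set $w_j(t)=1+(d-1)\Es{\#\{u\in\Cl_t;\ |u|<j\}}$. Then $w_0=1$, and the decomposition at the root gives
$$w_{j+1}(t)=e^{-\la t}+d\int_0^t\la e^{-\la(t-x)}\,\Es{w_j(x+R)}\,dx.$$
By \eqref{eq:rho}, the function $e^{\rho_-t}$ is a fixed point of this monotone recursion. Hence $w_j(t)\le e^{\rho_-t}$ for all $j$. It follows that $\Cl_t$ is almost surely finite and that
$$1+(d-1)\Es Z=d\lim_{j\to\infty}\Es{w_j(R)}\le\frac d{1-\rho_-}=1+\frac{\rho_-}\la.$$
Counting the children of the vertices of $\Cl$, we get
\begin{equation}\label{eq:LZ}
L=1+\sum_{u\in\Cl}(U_u-1).
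\end{equation}
Since $U_u$ is independent of the event $\{u\in\Cl\}$, this gives $\Es L=1+(d-1)\Es Z\le1+\rho_-/\la$.

\smallskip
\emph{Branching property.} Set $h_t(z)=\Es{z^{\#\partial\Cl_t}}$. Condition on $\Cl_t$ and on the variables attached to its vertices. The only information this gives on the remaining variables is that $D(u)>t$ for each $u\in\partial\Cl_t$, that is, $I_u$ exceeds a known nonnegative number. By lack of memory, the excesses $D(u)-t$, $u\in\partial\Cl_t$, are independent exponential variables of parameter $\la$. The part of $\Cl_{t+s}$ descending from such a vertex $u$ is the set $\Cl_s$ built in the subtree of $u$, with $D(u)-t$ in place of $I_u$. These parts are therefore independent copies of $\Cl_s$, and their boundaries partition $\partial\Cl_{t+s}$. Hence
\begin{equation}\label{eq:semi}
h_{t+s}=h_t\circ h_s.
\end{equation}

\emph{The equation.} The decomposition of $\Cl$ gives $f(z)=\Es{g(h_R(z))}$. By \eqref{eq:semi},
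\begin{equation}\label{eq:f}
f(h_t(z))=\Es{g(h_{R+t}(z))}=e^t\int_t^\infty e^{-r}g(h_r(z))\,dr.
\end{equation}
The decomposition of $\Cl_t$ now reads
\begin{equation}\label{eq:h}
h_t(z)=e^{-\la t}z+\int_0^t\la e^{-\la(t-x)}f(h_x(z))\,dx.
\end{equation}
Fix $z\in(0,1)$. By \eqref{eq:h}, the map $t\mapsto h_t(z)$ is continuous, and hence continuously differentiable. At $t=0$ it has value $z$ and derivative $\la(f(z)-z)$. Differentiating \eqref{eq:f} at $t=0$ gives $\la(f(z)-z)f'(z)=f(z)-g(z)$, which is \eqref{eq:ode}.

Finally, divide the last identity by $z-1$ and let $z\uparrow1$. We obtain $\la(\Es L-1)\Es L=\Es L-d$, which says that $\la(\Es L-1)$ solves \eqref{eq:rho}. This number is at most $\rho_-$, so it equals $\rho_-$.
\end{proof}

\subsection{Tail of the boundary}

Let $k=\lfloor\kappa\rfloor+1\ge2$. We will read the tail of $L$ from $f^{(k)}$ by means of the following standard consequence of Karamata's theorem, whose proof is recalled in Section \ref{sec:tauber}. All asymptotics in $z$ are as $z\uparrow1$.

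\begin{lem}\label{lem:tauber}
Let $X$ be a random variable with values in $\{0,1,2,\ldots\}$ and generating function $F$, and let $\Lambda>0$ be slowly varying at infinity. Then
$$F^{(k)}(z)\sim(1-z)^{\kappa-k}\,\Lambda\Big(\frac1{1-z}\Big)\qquad\Longrightarrow\qquad\Pr{X>n}\sim\frac{n^{-\kappa}\Lambda(n)}{\kappa\,\Gamma(k-\kappa)}.$$
\end{lem}

Set $\ell(z)=\ln\frac1{1-z}$, and say that a function is \emph{tame} if it is $O(\ell^{\,C})$ for some $C\ge0$.

\begin{prop}\label{prop:der}
Assume that $\Es{U^\alpha}<\infty$ for some $\alpha>\kappa$.
\begin{enumerate}
\item[(i)] If $\la=\la_c$, then $\displaystyle f''(z)\sim\frac{\rho_-}{\la}\cdot\frac1{(1-z)\,\ell(z)^2}$.
\item[(ii)] If $\la<\la_c$, then $f^{(j)}$ is tame for $2\le j<k$, and $f^{(k)}(z)\sim c\,(1-z)^{\kappa-k}$ for some $c\in(0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Decreasing $\alpha$, we may assume that $\kappa<\alpha<k$. Then
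\begin{equation}\label{eq:g}
g^{(k)}(z)\le z^{-k}\,\Es{U^\alpha}\,\sup_{x\ge0}x^{k-\alpha}e^{-(1-z)x}=O\big((1-z)^{\alpha-k}\big).
\end{equation}
Set
$$a(z)=\la(z-f(z)),\qquad\delta(z)=\la(f'(1)-f'(z)).$$
By Proposition \ref{prop:ode},
$$f+af'=g,\qquad\la f'=\la+\rho_--\delta,\qquad a'=\delta-\rho_-.$$
Since $f'(1)>1$, we have $\Pr{L\ge2}>0$, so $f''$ and $\delta$ are positive on $(0,1)$. Moreover $\delta(z)\to0$ and $a(z)\sim\rho_-(1-z)$. We work on an interval $[z_0,1)\subset(0,1)$ where $a>0$.

\medskip
(i) Differentiating once gives $af''+(1+a')f'=g'$. Here $1-\rho_-=\la+\rho_-$, so \eqref{eq:rho} yields
$$\la(1+a')f'=(1-\rho_-+\delta)(\la+\rho_--\delta)=\la d-\delta^2.$$
Therefore
$$\Big(\frac1\delta\Big)'=\frac{\la f''}{\delta^2}=\frac1a\left(1-\frac{\la(d-g')}{\delta^2}\right).$$
As $g'\le d$, the right-hand side is at most $1/a$, so $1/\delta=O(\ell)$. Integrating \eqref{eq:g}, where $k=2$, gives $d-g'=O((1-z)^{\alpha-1})$. Hence $(d-g')/\delta^2\to0$, and $(1/\delta)'\sim1/(\rho_-(1-z))$. It follows that $\delta\sim\rho_-/\ell$, and that
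$$\la f''=\delta^2\cdot\Big(\frac1\delta\Big)'\sim\frac{\rho_-}{(1-z)\,\ell^2}.$$

(ii) Differentiate $f+af'=g$ a total of $j\ge2$ times. We have $a^{(i)}=-\la f^{(i)}$ for $i\ge2$, and the terms containing $f^{(j)}$ add up to $(1+ja'-\la f')f^{(j)}$. Thus, for every $\la\le\la_c$,
\begin{equation}\label{eq:j}
af^{(j+1)}+\big(\rho_+-j\rho_-+(j+1)\delta\big)f^{(j)}=B_j,\qquad B_j:=g^{(j)}+\la\sum_{i=2}^{j-1}\binom ji f^{(i)}f^{(j+1-i)}.
\end{equation}
The source $B_j$ is nonnegative and involves only derivatives of $f$ of orders $2,\ldots,j-1$. If $j\ge3$ and $f^{(j-1)}>0$, then $B_j>0$, so $f^{(j)}$ cannot vanish identically. By induction, all derivatives of $f$ are positive on $(0,1)$.

\smallskip
\emph{Derivatives of order $2\le j<k$.} Since $j\le\kappa<\alpha$, the function $g^{(j)}$ is bounded and the coefficient of $f^{(j)}$ in \eqref{eq:j} is nonnegative. If the derivatives of lower order are tame, then so is $B_j$, and $f^{(j+1)}\le B_j/a=O(\ell^{\,C}/(1-z))$. Integrating, we see that $f^{(j)}$ is tame. By induction this holds for all $j<k$, and \eqref{eq:g} gives $B_k=O((1-z)^{\alpha-k})$.

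\smallskip
\emph{The derivative of order $k$.} Introduce the integrating factor
\begin{equation}\label{eq:mu}
\mu(z)=\exp\int_{z_0}^z\frac{\rho_+-k\rho_-+(k+1)\delta(x)}{a(x)}\,dx.
\end{equation}
The integrand is equivalent to $(\kappa-k)/(1-x)$, so $\mu(z)=(1-z)^{k-\kappa+o(1)}$. By \eqref{eq:j},
$$0\le(\mu f^{(k)})'=\frac{\mu B_k}a\le(1-z)^{\alpha-\kappa-1+o(1)},$$
which is integrable because $\alpha>\kappa$. Hence the positive function $\mu f^{(k)}$ increases to a limit in $(0,\infty)$.

It remains to remove the $o(1)$ in the estimate of $\mu$. We have $f''=O((1-z)^{\eta-1})$ for some $\eta\in(0,1)$. Indeed, $f''$ is tame if $k\ge3$, and if $k=2$ we have just shown that $f''=(1-z)^{\kappa-2+o(1)}$, with $\kappa>1$. Integrating twice,
$$\delta=O((1-z)^\eta),\qquad a=\rho_-(1-z)\big(1+O((1-z)^\eta)\big).$$
The integrand in \eqref{eq:mu} thus differs from $(\kappa-k)/(1-x)$ by an integrable function. So $\mu(z)/(1-z)^{k-\kappa}$ has a limit in $(0,\infty)$, and (ii) follows.
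\end{proof}

Combining Proposition \ref{prop:der} with Lemma \ref{lem:tauber}, we obtain
\begin{equation}\label{eq:tailL}
\Pr{L>n}\sim\frac{\rho_-}\la\cdot\frac1{n(\ln n)^2}\quad\text{if }\la=\la_c,\qquad
\Pr{L>n}\sim\frac{c\,n^{-\kappa}}{\kappa\,\Gamma(k-\kappa)}\quad\text{if }\la<\la_c.
\end{equation}

\subsection{Tail of the total progeny}

We use Burkholder's inequality for stopped sums in the following form (see \cite[Chapter 1, Theorem 5.1]{Gut09}). Let $(X_j)$ be i.i.d.\ centered variables adapted to a filtration $(\mathcal F_j)$, with $X_j$ independent of $\mathcal F_{j-1}$, and let $\alpha>1$ be such that $\Es{|X_1|^\alpha}<\infty$. Then there is $C<\infty$ such that, for every finite stopping time $T$,
\begin{equation}\label{eq:burk}
\Es{|X_1+\cdots+X_T|^\alpha}\le C\,\Es{T^{\max(1,\alpha/2)}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We may assume that $\kappa<\alpha<2\kappa$. Visit the vertices of $\Cl$ in breadth-first order. When visiting $u$, reveal $U_u$, $R_u$ and the variables $I_v$ of its children $v$. This determines which children belong to $\Cl$. Let $\xi_j$ be the number of children of the $j$-th visited vertex, and continue the sequence after step $Z$ with fresh copies of $U$. Each $\xi_j$ has law $\nu$ and is independent of what was revealed before step $j$, and $Z$ is a stopping time. By \eqref{eq:LZ}, $L=S_Z$, where $S_j=1+\sum_{i\le j}(\xi_i-1)$.

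If $0<\theta<d-1$, then
\begin{equation}\label{eq:up}
\Pr{Z>n}\le\Pr{L>\theta n}+\sum_{j>n}\Pr{S_j\le\theta j}.
\end{equation}
Since $\xi_i\ge0$, Chernoff's bound shows that the last sum is exponentially small in $n$. In particular $\Pr{Z>n}=O(n^{-\kappa})$ by \eqref{eq:tailL}, so $\Es{Z^{\alpha/2}}<\infty$. As $\Es Z<\infty$ too, \eqref{eq:burk} applied to $X_j=\xi_j-d$ shows that $L-(d-1)Z$ has a finite moment of order $\alpha$. Hence, if $\theta>d-1$,
\begin{equation}\label{eq:low}
\Pr{L>\theta n}\le\Pr{Z>n}+\Pr{L-(d-1)Z>(\theta-d+1)n}=\Pr{Z>n}+O(n^{-\alpha}).
\end{equation}
By \eqref{eq:tailL}, we have $\Pr{L>\theta n}\sim\theta^{-\kappa}\Pr{L>n}$ and $n^{-\alpha}=o(\Pr{L>n})$. Letting $n\to\infty$ and then $\theta\to d-1$ in \eqref{eq:up} and \eqref{eq:low}, we get
$$\Pr{Z>n}\sim(d-1)^{-\kappa}\,\Pr{L>n}.$$
This proves (ii). If $\la=\la_c$, then $\rho_-^2=\la(d-1)$ and $\rho_-=\sqrt{d(d-1)}-(d-1)$, so the constant in (i) is
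\[
\frac{\rho_-}{\la(d-1)}=\frac1{\rho_-}=1+\sqrt{\frac d{d-1}}.\qedhere
\]
\end{proof}

Let us finally compute $C_1$ when $\kappa\ge2$ is an integer, so that $k=\kappa+1$. The product of a tame function with $a$ or with $\delta$ tends to $0$. Letting $z\uparrow1$ in \eqref{eq:j} therefore gives $f^{(j)}(1)=B_j(1)/(\rho_+-j\rho_-)$ for $2\le j<\kappa$, which determines these numbers recursively. For $j=\kappa$ it gives $\rho_-c=B_\kappa(1)$. Hence
$$C_1=\frac{B_\kappa(1)}{\rho_+(d-1)^\kappa}.$$
For example, if $d=3/2$ and $\la=1/4$, then $\rho_-=1/4$, $\rho_+=1/2$ and $C_1=8\,\Es{U(U-1)}$. This equals $8$ if $U$ is uniform on $\{1,2\}$, and $24$ if $U$ is uniform on $\{0,3\}$.

\section{General initial conditions}\label{sec:init}

In this section $\T$ is the $d$-ary tree. We keep the notation $a$, $\delta$ and $k$, and treat the critical and subcritical cases together.

\begin{proof}[Proof of Theorem \ref{thm:tail2}]
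The boundary of the final infected set has exactly $1+(d-1)Z_\A$ vertices. Let $f_\A$ be the generating function of this number. The parent of $u\in\partial\A$ recovers at time $T_u=\sum_{v<u}R_v$, so
$$f_\A(z)=\mathbb E\Big[\prod_{u\in\partial\A}h_{T_u}(z)\Big].$$
If $\A$ is empty, this formula gives $f_\A(z)=z$. We claim that $f_\A^{(j)}$ is tame for $j<k$, and that
\begin{equation}\label{eq:claim}
f_\A'(1)=\sum_{u\in\partial\A}(1-\rho_-)^{-|u|},\qquad\frac{f_\A^{(k)}(z)}{f^{(k)}(z)}\longrightarrow c_\A:=\sum_{u\in\partial\A}\gamma_{|u|}.
\end{equation}
Given the claim, Proposition \ref{prop:der} and Lemma \ref{lem:tauber} show that $\Pr{1+(d-1)Z_\A>n}\sim c_\A\Pr{L>n}$ for nonempty $\A$. The theorem follows, since $L=1+(d-1)Z$.

We prove the claim by induction on $\#\A$. Using \eqref{eq:rho} and $1-\rho_\pm=\la+\rho_\mp$, one checks that in both regimes
\begin{equation}\label{eq:gamma}
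\gamma_0=0,\qquad(1-\rho_+)\gamma_m=\gamma_{m-1}+\la(1-\rho_-)^{-m}\quad(m\ge1).
\end{equation}
In particular the claim holds when $\A$ is empty. Otherwise, let $\A_1,\ldots,\A_d$ be the parts of $\A$ in the subtrees of the children of the root, and set $F=f_\A$ and $G=\prod_if_{\A_i}$. Tame functions are $o(f^{(k)})$ by Proposition \ref{prop:der}. By Leibniz's rule and the induction hypothesis, $G^{(j)}$ is therefore tame for $j<k$, $G'(1)=\sum_if_{\A_i}'(1)$, and $G^{(k)}/f^{(k)}\to\sum_ic_{\A_i}$.

By \eqref{eq:semi}, $F(z)=\Es{G(h_R(z))}$. So \eqref{eq:f} holds with $F,G$ in place of $f,g$, and differentiating it at $t=0$ gives $F+aF'=G$. Thus, for $j\ge1$,
\begin{equation}\label{eq:Fj}
aF^{(j+1)}+(1-j\rho_-+j\delta)F^{(j)}=G^{(j)}+\la\sum_{i=2}^j\binom ji f^{(i)}F^{(j+1-i)}.
\end{equation}
For $j<k$, the left-hand side is at least $(1-\rho_+)F^{(j)}$ on $[z_0,1)$. Hence $F'$ is bounded and, successively, $F^{(j)}$ is tame for all $j<k$. Dividing $F-G=-aF'$ by $z-1$ and letting $z\uparrow1$ gives $F'(1)=G'(1)/(1-\rho_-)$, which is the first part of \eqref{eq:claim}.

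For the second part, set $Q=F^{(k)}/f^{(k)}$ and $b=\sum_ic_{\A_i}+\la F'(1)$. For $j=k$, the right-hand side of \eqref{eq:Fj} is $(b+o(1))f^{(k)}$. Since $g$ is a polynomial, $B_k$ is tame, and \eqref{eq:j} gives $af^{(k+1)}/f^{(k)}\to k\rho_--\rho_+$. Therefore
$$aQ'=\frac{aF^{(k+1)}}{f^{(k)}}-Q\,\frac{af^{(k+1)}}{f^{(k)}}=b+o(1)-(1-\rho_++o(1))\,Q.$$
The left-hand side is the derivative of $Q$ in the variable $\int_{z_0}^zdx/a(x)$, which tends to infinity. Since $1-\rho_+>0$, it follows that $Q\to b/(1-\rho_+)$. By \eqref{eq:gamma}, this limit is $c_\A$.
\end{proof}

\section{Proof of the Tauberian estimate}\label{sec:tauber}

Karamata's Tauberian theorem \cite[Section XIII.5, Theorem 5]{Fel71} states that if $q_n\ge0$, $\beta>0$ and $\Lambda$ is slowly varying, then $\sum_nq_nz^n\sim(1-z)^{-\beta}\Lambda(1/(1-z))$ implies $q_0+\cdots+q_n\sim n^\beta\Lambda(n)/\Gamma(\beta+1)$. We also use the fact that $\int_n^\infty x^{-\kappa-1}\Lambda(x)\,dx\sim n^{-\kappa}\Lambda(n)/\kappa$, see \cite[Section VIII.9, Theorem 1]{Fel71}.

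\begin{proof}[Proof of Lemma \ref{lem:tauber}]
Set $H(x)=\Es{X^k\mathbf 1_{\{X\le x\}}}$, and apply Karamata's theorem to $F^{(k)}$ with $\beta=k-\kappa$. The partial sums of its coefficients diverge and $n(n-1)\cdots(n-k+1)\sim n^k$, so
$$H(x)\sim\frac{x^{k-\kappa}\Lambda(x)}{\Gamma(k-\kappa+1)}.$$
An integration by parts then gives
\[
\Pr{X>n}=-\frac{H(n)}{n^k}+k\int_n^\infty\frac{H(x)}{x^{k+1}}\,dx\sim\Big(\frac k\kappa-1\Big)\frac{n^{-\kappa}\Lambda(n)}{\Gamma(k-\kappa+1)}=\frac{n^{-\kappa}\Lambda(n)}{\kappa\,\Gamma(k-\kappa)}.\qedhere
\]
\end{proof}

\end{document}
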